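\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathsf{1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\CBS}{\mathsf{C_{BS}}}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\bkappa}{\boldsymbol{\kappa}}

\title[A short proof of the multiscaling smile asymptotics]{A short proof of the smile asymptotics\\
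for a multiscaling stochastic volatility model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caravenna and Corbetta found the asymptotic implied volatility of a model whose volatility
explodes at Poisson times. Their theorem has four regimes of log-strike $\kappa$ and maturity $t$.

We give a short, self-contained proof, which uses neither large deviations theory nor
tail-to-smile theorems. The four regimes follow from one formula, valid whenever
$(1+|\kappa|)/t\to\infty$. This also covers unbounded maturity with $|\kappa|\gg t$.
\end{abstract}

\maketitle

\section{Introduction}

In a stochastic volatility model $\dd S_t=\sigma_t\,S_t\,\dd B_t$, the price has continuous paths,
but sudden bursts of $\sigma_t$ can still make the short-dated smile very steep.
An example is the model of Andreoli, Caravenna, Dai Pra and Posta \cite{ACDP}, designed to reproduce
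the multiscaling of moments. Its volatility becomes infinite at each point of a Poisson process,
called a \emph{shock}, and then relaxes as a power of the elapsed time.

The implied volatility $\sigma_\imp(\kappa,t)$ of this model was studied by Caravenna and Corbetta
\cite{CC18} (see also the thesis \cite{C}). Their main theorem gives its first order behavior for small
maturity, with any strike, and for large strike, with bounded maturity.
Their proof, which is the only one we know, passes through four objects.
Exponential moments of the integrated variance are estimated first.
The tail probability of the log-price is obtained next, by the G\"artner--Ellis theorem for large strikes
and by conditioning on the number of shocks for smaller ones.
Option prices are then deduced from the transfer theorems of \cite{CC16}, which extend \cite{BF},
with additional arguments in the ranges where those theorems do not apply.
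Finally, prices are converted into implied volatilities through \cite{GL,CC16}.

\smallskip

Here we prove the same theorem directly from the equation that defines $\sigma_\imp(\kappa,t)$.
The argument rests on three observations.
\begin{itemize}
\item The Black--Scholes price is the integral of its vega. Bounding this integral by the length of an
interval times the extreme values of the integrand replaces all the transfer theorems,
also at the money.

\item Each shock can be assigned the same explicit cost $L$, whatever the number of shocks.
The contribution of the shocks to the option price then takes one Poisson generating function to
bound from above, and one event to bound from below (Proposition~\ref{pr:key}).

\item These bounds do not depend on the regime, so they yield \emph{a single formula} for the smile
(Theorem~\ref{th:one}). The four cases of \cite{CC18} (Theorem~\ref{th:main}) appear only when
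this explicit formula is simplified.
\end{itemize}
The proof never needs $t$ to be bounded. We therefore also obtain the smile for $t\to\infty$ with
$\kappa\gg t$, an extension suggested in \cite[\S3.4]{CC18}.

\smallskip

We proceed in the following order.
\begin{itemize}
\item Section~\ref{sec:model} describes the model.
\item Section~\ref{sec:results} states the results, and \S\ref{sec:discussion} relates the method to earlier work.
\item Section~\ref{sec:key} contains the key estimates.
\item Sections~\ref{sec:one} and~\ref{sec:main} prove Theorems~\ref{th:one} and~\ref{th:main}, respectively.
\item Appendix~\ref{sec:app} checks three elementary properties of an auxiliary function.
\end{itemize}

\section{The model}\label{sec:model}

\subsection{The risk-neutral dynamics}

The parameters are $D\in(0,\frac12)$, $\sfc>0$, $\lambda>0$ and $\tau_0<0$.
Let $(N_t)_{t\ge0}$ be a Poisson process of rate $\lambda$, with points $0<\tau_1<\tau_2<\cdots$.
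The spot variance and the integrated variance are\footnote{In \cite{CC18} the constant $\sfc$ is written as
$\lambda^{D-1/2}\,V/\sqrt{\Gamma(2D+1)}$, with $V>0$ arbitrary.}
\begin{equation}\label{eq:model}
	\sigma_t^2:=2D\,\sfc^2\,(t-\tau_{N_t})^{2D-1}\,,\qquad I_t:=\int_0^t\sigma_u^2\,\dd u\,.
\end{equation}
In particular $\sigma_0^2=2D\,\sfc^2\,|\tau_0|^{2D-1}$.
The price is $S_t:=\exp(W_{I_t}-\frac12I_t)$, where $W$ is a Brownian motion independent of $N$.

\subsection{Option price and implied volatility}

Let $\Phi$ be the standard normal distribution function. For log-strike $\kappa\in\R$ and total
volatility $v>0$, the Black--Scholes call price is
\[
	\CBS(\kappa,v):=\Phi\big(-\tfrac\kappa v+\tfrac v2\big)-e^\kappa\,\Phi\big(-\tfrac\kappa v-\tfrac v2\big)\,.
\]
The implied volatility is defined by
$\CBS(\kappa,\sigma_\imp(\kappa,t)\sqrt t)=\E[(S_t-e^\kappa)^+]$.
By conditioning on $N$, the right hand side equals $\E[\CBS(\kappa,\sqrt{I_t})]$, which is the
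Hull--White formula \cite{HW}.
Since $\partial_v\CBS(\kappa,v)=\Phi'(-\frac\kappa v+\frac v2)$, we have
\[
	\CBS(\kappa,v)=(1-e^\kappa)^++\frac{e^{\kappa/2}}{\sqrt{2\pi}}\,G(v)\,,\qquad
	G(v):=\int_0^v\exp\Big(-\frac{\kappa^2}{2u^2}-\frac{u^2}8\Big)\,\dd u\,.
\]
The function $G$ is continuous, bounded and strictly increasing. Hence
$v_\imp:=\sigma_\imp(\kappa,t)\sqrt t$ is the unique solution of
\begin{equation}\label{eq:imp}
	G(v_\imp)=\E\big[G(\sqrt{I_t})\big]\,.
\end{equation}
This equation depends on $\kappa$ only through $\kappa^2$, so the smile is symmetric (cf.\ \cite{RT}).
From now on $\kappa\ge0$.

All that we need about $G$ is read off its definition: for $0<u<v$,
\begin{equation}\label{eq:G}
	G(v)\le v\,\exp\Big(-\frac{\kappa^2}{2v^2}\Big)\,,\qquad
	G(v)-G(u)\ge(v-u)\,\exp\Big(-\frac{\kappa^2}{2u^2}-\frac{v^2}8\Big)\,.
\end{equation}

\section{Main results: implied volatility}\label{sec:results}

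Limits are taken along an arbitrary sequence of pairs $(\kappa,t)$, whose index is not displayed.
The statements then hold along curves as well.
We write $f\sim g$ if $f/g\to1$, and $f\ll g$ or $g\gg f$ if $f/g\to0$.
Constants in $O(\cdot)$ may depend on the parameters of the model and on a fixed $\epsilon$.
We set $\N:=\{1,2,\ldots\}$.

\subsection{Auxiliary functions}

As in \cite{CC18}, for $t\in(0,1)$ and $a\ge0$ let
\[
	\bkappa_1(t):=\sqrt{t\log\tfrac1t}\,,\qquad
	\bkappa_2(t):=t^D\sqrt{\log\tfrac1t}\,,\qquad
	\sff(a):=\min_{m\in\N}\Big\{m+\frac{a^2}{2\,m^{1-2D}}\Big\}\,.
\]
The function $\sff$ is continuous, $\sff(0)=1$, and as $a\to\infty$ (see Appendix~\ref{sec:app})
\begin{equation}\label{eq:f}
	\sff(a)\sim(1-D)^\gamma\,\sfC\,a^{\frac1{1-D}}\,,\qquad\text{where}\quad
	\gamma:=\frac{1/2-D}{1-D}\,,\quad
	\sfC:=\frac{(1-D)^{1-\gamma}}{(\frac12-D)^\gamma}\,.
\end{equation}

To each pair $(\kappa,t)$ we attach the quantities
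\begin{equation}\label{eq:ML}
	s:=\sfc^{1/D}\,t\,,\qquad y:=\frac\kappa{s^D}\,,\qquad
	M:=\max\big\{1,\,y^{\frac1{1-D}}\big\}\,,\qquad L:=\log\frac Ms\,.
\end{equation}
Since $e^L=\max\{1/s,\,(\kappa/s)^{1/(1-D)}\}$, we have $L\to\infty$ if and only if $(1+\kappa)/t\to\infty$.
When $L>0$ we also set $v_m:=s^Dm^{1/2-D}$ and
\begin{equation}\label{eq:RJ}
	R:=\min_{m\in\N}\Big\{mL+\frac{\kappa^2}{2v_m^2}\Big\}=L\,\sff\Big(\frac y{\sqrt L}\Big)\,,\qquad
	J:=R+\log\frac{\kappa+\sqrt s}{s^D}\,.
\end{equation}

Here is the idea behind these definitions. With $m$ evenly spaced shocks the integrated variance is about
$v_m^2$. On the logarithmic scale, the shocks cost about $m\log(m/s)$, and reaching the strike then costs
$\kappa^2/(2v_m^2)$. The best $m$ equals $M$ up to logarithmic factors, so we may freeze
$\log(m/s)$ at the value $L$. The smallest total cost is then $R$.

\subsection{Implied volatility}

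\begin{theorem}[One formula for the smile]\label{th:one}
If $(1+\kappa)/t\to\infty$, then
\begin{equation}\label{eq:one}
	\sigma_\imp(\kappa,t)\sim\max\Big\{\sigma_0\,,\ \frac\kappa{\sqrt{2tJ}}\Big\}\,.
\end{equation}
\end{theorem}

From this we deduce the main theorem of Caravenna and Corbetta
\cite[Theorem~3.2]{CC18}.\footnote{Numbers of statements and sections in \cite{CC18} refer to the arXiv version.}
Part (a) is slightly more general than theirs, in which $t$ has a finite limit.

\begin{theorem}[The four regimes]\label{th:main}
Let $\kappa\ge0$, $t>0$ and $s=\sfc^{1/D}\,t$.
\begin{enumerate}
\item[(a)] Suppose that either $\liminf t>0$ and $\kappa/t\to\infty$, or $t\to0$ and $\kappa\gg\bkappa_2(s)$. Then
\begin{equation}\label{eq:a}
	\sigma_\imp(\kappa,t)\sim\sqrt{\frac{\sfc^{1/D}}{2\sfC}}\,
	\bigg(\frac{\kappa/s}{\sqrt{\log(\kappa/s)}}\bigg)^{\gamma}\,.
\end{equation}

\item[(b)] Suppose that $t\to0$ and $\kappa\sim a\,\bkappa_2(s)$ with $a\in(0,\infty)$. Then
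\begin{equation}\label{eq:b}
	\sigma_\imp(\kappa,t)\sim\sqrt{\frac\lambda{2\,\sff(\varrho_t\,a)}}\;\frac\kappa{\bkappa_1(\lambda t)}\,,
	\qquad\varrho_t:=\sqrt{\frac{\log s}{\log(\lambda t)}}\,,
\end{equation}
and the same holds with $\sff(a)$ in place of $\sff(\varrho_t\,a)$.

\item[(c)] Suppose that $t\to0$ and $\sqrt{2D+1}\,\bkappa_1(\sigma_0^2t)\le\kappa\ll\bkappa_2(s)$. Then
\begin{equation}\label{eq:c}
	\sigma_\imp(\kappa,t)\sim\sqrt{\frac\lambda{2\,(1-\xi_t(\kappa))}}\;\frac\kappa{\bkappa_1(\lambda t)}\,,
	\qquad\xi_t(\kappa):=\frac{\log(\kappa/\bkappa_2(s))}{\log(\lambda t)}\,.
\end{equation}

\item[(d)] Suppose that $t\to0$ and $0\le\kappa\le\sqrt{2D+1}\,\bkappa_1(\sigma_0^2t)$. Then
$\sigma_\imp(\kappa,t)\sim\sigma_0$.
\end{enumerate}
Moreover, $\sigma_\imp(\kappa,t)\to\infty$ whenever $t\to0$ and $\kappa\gg\bkappa_1(\sigma_0^2t)$.
\end{theorem}

\begin{remark}
In case (c), eventually $1\le\bkappa_2(s)/\kappa=O(t^{D-1/2})$, so that
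$0\le\xi_t(\kappa)\le\frac12-D+o(1)$. This range is noted in \cite{CC18} without the $o(1)$,
which is needed at the left endpoint when $\lambda|\tau_0|$ is large. Formula \eqref{eq:c} is not affected.
\end{remark}

\subsection{Discussion}\label{sec:discussion}

\noindent\textbf{Ideas taken from earlier work.}
The upper bound on $I_t$ by concavity, and the use of almost evenly spaced shocks for a lower bound,
come from \cite[Lemma~5.4 and \S5.2]{CC18}. We prove both in Lemma~\ref{le:I}.
The minimization over the number of shocks also appears in \cite{CC18}, for $\kappa=O(\bkappa_2(s))$.
Writing the Black--Scholes price as an integral of the vega is classical, see \cite{RR,T}.
So is trapping the implied volatility between two trial values by monotonicity, see e.g.\ \cite{FJM}.
The law of the integrated variance has been used to study other uncorrelated models in \cite{GS,JR}.
A maximum like the one in \eqref{eq:one} was found for exponential L\'evy models,
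on the scale $\bkappa_1(t)$, by Mijatovi\'c and Tankov \cite{MT}.

\medskip\noindent\textbf{Where the simplification comes from.}
The choice of $L$ in \eqref{eq:ML} makes every error in Proposition~\ref{pr:key} of order $M\ll R$,
whether the relevant number of shocks is bounded or not. No saddle point has to be located.
Also, we estimate the price itself, and the factor $v$ in \eqref{eq:G} keeps track of the size of the payoff.
This produces the logarithm in the definition of $J$. In case (c) that term makes the price decay at a
different rate from the tail probability, which is why this case needs its own proof in \cite{CC18}.
The tail probability and option price theorems of \cite[Section~4]{CC18} are neither used nor reproved here.

\section{Key estimates}\label{sec:key}

Throughout this section and the next we assume that $L\to\infty$, and in particular that $L\ge1$.
The one estimate of substance concerns the part of \eqref{eq:imp} due to paths with shocks,
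\[
	A:=\E\big[G(\sqrt{I_t})\,\ind_{\{N_t\ge1\}}\big]\,.
\]

\begin{proposition}\label{pr:key}
We have $A=s^D\,e^{-R+o(R)}$.
\end{proposition}

\subsection{Preliminary results}

We begin with the integrated variance. Note that $v_0=0$.

\begin{lemma}\label{le:I}
For all $t>0$, $m\in\N$ and $\epsilon\in(0,1)$,
\begin{gather}
	\sigma_0^2\,t\,\big(1+t/|\tau_0|\big)^{2D-1}\le I_t\le\sigma_0^2\,t+v_{N_t}^2\,,\label{eq:I}\\
	\P\big(N_t=m,\ \sqrt{I_t}\ge(1-\epsilon)\,v_m\big)\ge e^{-\lambda t}\,\Big(\frac{\epsilon\lambda t}m\Big)^m\,.\label{eq:event}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality holds because $u-\tau_{N_u}\le|\tau_0|+t$ for $u\le t$.
Before the first shock $\sigma_u\le\sigma_0$, so this period contributes at most $\sigma_0^2t$ to $I_t$.
If $N_t=m\ge1$, the remaining time contributes
\[
	\sfc^2\sum_{k=1}^m\Delta_k^{2D}\,,\qquad\text{where}\quad\Delta_k:=\min\{\tau_{k+1},t\}-\tau_k\,.
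\]
By concavity this is at most $\sfc^2m(t/m)^{2D}=v_m^2$, which proves \eqref{eq:I}.

Now suppose that each interval $[\frac{k-1}mt,\frac{k-1+\epsilon}mt]$, $k=1,\ldots,m$, contains exactly one shock,
and that $[0,t]$ contains no others. The probability of this event is the right hand side of \eqref{eq:event}.
On it, $\Delta_k\ge(1-\epsilon)t/m$ for each $k$, hence $I_t\ge(1-\epsilon)^{2D}v_m^2\ge(1-\epsilon)^2v_m^2$.
\end{proof}

Next we compare the sizes of our auxiliary quantities. Let $n\in\N$ attain the minimum in \eqref{eq:RJ}.

\begin{lemma}\label{le:size}
We have $1\le M\ll R\le3ML$ and $R/2\le J\le R+M$. Each of $s$, $n$ and $v_n^2$ is at most $3M$.
Moreover,
\begin{equation}\label{eq:big}
	M>1\quad\Longrightarrow\quad\frac{\kappa^2}{sJ}\ge\frac{e^{(1-2D)L}}{4L}\,,
\end{equation}
and the right hand side tends to infinity.
\end{lemma}

\begin{proof}
By definition $s\le M$ and $y\le M^{1-D}$, and the latter is an equality if $M>1$.
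The terms minimized in \eqref{eq:RJ} are $mL+y^2/(2m^{1-2D})$.
Taking $m=\lceil M\rceil$ gives $R\le2ML+M/2\le3ML$.
Hence $n\le R/L\le3M$ and $v_n^2=s^{2D}n^{1-2D}\le3M$.

If $n\ge M/\sqrt L$, then $R\ge nL\ge M\sqrt L$. Otherwise $M>1$, and
$R\ge y^2/(2n^{1-2D})\ge\frac12ML^{1/2-D}$. Therefore $R\gg M$.

The difference $J-R=\log(y+s^{1/2-D})$ is at most $\log(2M)\le M$.
It is at least $(\frac12-D)\log s\ge-L/2\ge-R/2$.
Finally, if $M>1$ then $\kappa^2=s^{2D}M^{2-2D}=sMe^{(1-2D)L}$, and \eqref{eq:big} follows from $J\le4ML$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:key}}

Fix $\epsilon\in(0,\frac12)$. Since $M\ll R$ and $\epsilon$ is arbitrary, it is enough to show that
\begin{equation}\label{eq:goal}
	-\frac R{(1-2\epsilon)^2}-O(M)\le\log\frac A{s^D}\le-\frac R{1+\epsilon}+O(M)\,.
\end{equation}

\smallskip\noindent\emph{Step 1. Upper bound.}
Since $v_m^2=s\,(m/s)^{1-2D}$, there is a constant $K$ such that $\sigma_0^2t\le\epsilon v_m^2$ for all $m\ge Ks$.
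Put $m:=N_t+\lfloor Ks\rfloor$. On $\{N_t\ge1\}$ we have $m\ge\max\{N_t,Ks\}$, so
$I_t\le(1+\epsilon)v_m^2$ by \eqref{eq:I}.
Moreover $v_m\le s^De^m$, and $\kappa^2/(2v_m^2)\ge R-mL$ by the definition of $R$.
On this event, the first bound in \eqref{eq:G} thus gives
\[
	G(\sqrt{I_t})\le2v_m\exp\Big(-\frac{R-mL}{1+\epsilon}\Big)\le2s^D\,e^{-R/(1+\epsilon)}\,e^{(L+1)m}\,.
\]
As $N_t$ is Poisson with mean $\lambda t$, and $s(L+1)\le se^L=M$,
\[
	\E\big[e^{(L+1)m}\big]\le\exp\big(Ks(L+1)+\lambda t\,e^{L+1}\big)=e^{O(M)}\,.
\]
This proves the upper bound in \eqref{eq:goal}.

\smallskip\noindent\emph{Step 2. Lower bound.}
Take the event in \eqref{eq:event} with $m=n$.
By Lemma~\ref{le:size}, both $t$ and $n$ are $O(M)$, and $s/n\ge e^{-L}/3$.
Hence the event has probability at least $e^{-nL-O(M)}$.
On it, we apply the second bound in \eqref{eq:G} between $(1-2\epsilon)v_n$ and $(1-\epsilon)v_n$.
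Since $\kappa^2/(2v_n^2)=R-nL$ and $s^{2D}\le v_n^2\le3M$, we get
\[
	G(\sqrt{I_t})\ge\epsilon v_n\exp\Big(-\frac{R-nL}{(1-2\epsilon)^2}-\frac{v_n^2}8\Big)
	\ge s^D\exp\Big(-\frac R{(1-2\epsilon)^2}+nL-O(M)\Big)\,.
\]
Multiplying by the probability of the event yields the lower bound in \eqref{eq:goal}.\qed

\section{Proof of Theorem~\ref{th:one} (one formula for the smile)}\label{sec:one}

Put $w:=\max\{\sigma_0\sqrt t,\,\kappa/\sqrt{2J}\}$. We must show that $v_\imp\sim w$.
By Lemma~\ref{le:size}, $J\sim J+o(R)\to\infty$.
We also have $w^2=O(M)=o(J)$, because $t=O(M)$ and $\kappa^2/(2J)\le\kappa^2/R\le2v_n^2\le6M$.

By definition $s^De^{-R}=(\kappa+\sqrt s)\,e^{-J}$. The ratio $(\kappa+\sqrt s)/w$ is bounded away from zero
and is $O(\sqrt J)$. Proposition~\ref{pr:key} can therefore be written as
\begin{equation}\label{eq:Aw}
	A=w\,e^{-J+o(J)}\,.
\end{equation}
Fix $\epsilon\in(0,\frac12)$. We show that eventually $(1-\epsilon)w\le v_\imp\le(1+2\epsilon)w$.

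\smallskip\noindent\emph{Step 1. Upper bound.}
On $\{N_t=0\}$ we have $I_t\le w^2$ by \eqref{eq:I}, so \eqref{eq:imp} gives $G(v_\imp)\le G(w)+A$.
Apply the second bound in \eqref{eq:G} between $(1+\epsilon)w$ and $(1+2\epsilon)w$.
Since $\kappa^2/(2w^2)\le J$ and $w^2=o(J)$, by \eqref{eq:Aw} we eventually have
\[
	G\big((1+2\epsilon)w\big)-G(w)\ge\epsilon w\,\exp\Big(-\frac J{(1+\epsilon)^2}-\frac{w^2}2\Big)\ge A\,.
\]
As $G$ is strictly increasing, $v_\imp\le(1+2\epsilon)w$.

\smallskip\noindent\emph{Step 2. Lower bound.}
For the pairs $(\kappa,t)$ with $w=\kappa/\sqrt{2J}$, the first bound in \eqref{eq:G} and \eqref{eq:Aw} eventually give
\[
	G\big((1-\epsilon)w\big)\le w\,e^{-J/(1-\epsilon)^2}\le A\le G(v_\imp)\,.
\]
For the other pairs, $w=\sigma_0\sqrt t>\kappa/\sqrt{2J}$. By \eqref{eq:big} this eventually forces $M=1$,
so that $s=e^{-L}\to0$. The lower bound in \eqref{eq:I} then gives $\sqrt{I_t}\ge(1-\epsilon)w$ on every path,
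and $G(v_\imp)\ge G((1-\epsilon)w)$ by \eqref{eq:imp}.
In both cases $v_\imp\ge(1-\epsilon)w$.\qed

\section{Proof of Theorem~\ref{th:main} (the four regimes)}\label{sec:main}

In all four cases $(1+\kappa)/t\to\infty$, so it only remains to evaluate the right hand side of \eqref{eq:one}.
Put $\ell:=\log\frac1s$, so that $L=\ell+\log M$.
If $t\to0$, then $\ell\sim\log\frac1{\lambda t}\sim\log\frac1{\sigma_0^2t}$ and $\kappa/\bkappa_2(s)=y/\sqrt\ell$.
If in addition $y=O(\sqrt\ell)$, as in (b), (c) and (d), then $M=O(\ell)$ and hence $L\sim\ell$.

\subsection{Parts (a) and (b)}

In both cases $y\to\infty$; when $\liminf t>0$, this follows from $y=s^{1-D}\,\kappa/s$.
Thus eventually $M>1$ and $0\le J-R\le M\ll R$. By \eqref{eq:one} and \eqref{eq:big},
\begin{equation}\label{eq:ab}
	\sigma_\imp(\kappa,t)\sim\frac\kappa{\sqrt{2tR}}\to\infty\,.
\end{equation}

In case (a) we have $\max\{\ell,0\}\ll y^2$, hence $L=\ell+\frac1{1-D}\log y\ll y^2$.
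Also $(1-D)L=\log(\kappa/s)$ and $M=s\,(\kappa/s)^{1/(1-D)}$. By \eqref{eq:f},
\[
	R=L\,\sff\Big(\frac y{\sqrt L}\Big)\sim\sfC\,M\,\big((1-D)L\big)^\gamma
	=\sfC\,s\,\Big(\frac\kappa s\Big)^{\frac1{1-D}}\Big(\log\frac\kappa s\Big)^\gamma\,.
\]
Since $2-\frac1{1-D}=2\gamma$ and $s/t=\sfc^{1/D}$, substitution in \eqref{eq:ab} gives \eqref{eq:a}.

In case (b) we have $y/\sqrt L\to a$ and $\varrho_t\to1$. By the continuity of $\sff$,
\[
	R\sim\sff(a)\log\tfrac1{\lambda t}\sim\sff(\varrho_t\,a)\log\tfrac1{\lambda t}\,,
\]
and \eqref{eq:ab} becomes \eqref{eq:b}.

\subsection{Parts (c) and (d)}

Now $y/\sqrt L\to0$, so $R\sim\ell$ and
\begin{equation}\label{eq:J}
	J=\ell+\log\frac{\kappa+\sqrt s}{s^D}+o(\ell)
	=\Big(D+\frac12\Big)\ell+\log\Big(1+\frac\kappa{\sqrt s}\Big)+o(\ell)\,.
\end{equation}
Put $x:=\kappa/\bkappa_1(\sigma_0^2t)$. Eventually $\kappa/\sqrt s\le x\ell$, so the last logarithm lies between
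$0$ and $x+\log\ell$. The squared ratio of the two entries in \eqref{eq:one} is therefore
\[
	Q:=\frac{\kappa^2}{2\sigma_0^2\,tJ}=\frac{(1+o(1))\,x^2}{2D+1+o(1+x)}\,.
\]

In case (d) we have $x^2\le2D+1$. Hence $\limsup Q\le1$, and $\sigma_\imp(\kappa,t)\sim\sigma_0$.

In case (c) we have $x^2\ge2D+1$. Hence $1/Q\le(2D+1)/x^2+o(1)\le1+o(1)$, and
$\sigma_\imp(\kappa,t)\sim\kappa/\sqrt{2tJ}$.
Here $\kappa\gg\sqrt s$, and $\ell=O(J)$ by Lemma~\ref{le:size}, so the first equality in \eqref{eq:J} gives
\[
	J\sim\log\frac1{\lambda t}+\log\frac\kappa{\bkappa_2(s)}=\big(1-\xi_t(\kappa)\big)\log\frac1{\lambda t}\,.
\]
This proves \eqref{eq:c}.

\subsection{Divergence}

Let $t\to0$ and $x=\kappa/\bkappa_1(\sigma_0^2t)\to\infty$. Every subsequence has a further subsequence along which
$\kappa/\bkappa_2(s)$ converges in $[0,\infty]$, and which therefore falls under (a), (b) or (c).
In cases (a) and (b), $\sigma_\imp(\kappa,t)\to\infty$ by \eqref{eq:ab}.
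In case (c) the same holds because $1/Q\le(2D+1)/x^2+o(1)\to0$.\qed

\appendix

\section{A minimization problem}\label{sec:app}

We verify the properties of $\sff$ used above. Directly from the definition,
$1\le\sff(a)\le1+a^2/2$, and $\sff(a)\le\sff(b)\le(b/a)^2\,\sff(a)$ for $0<a\le b$.
Hence $\sff(0)=1$ and $\sff$ is continuous on $[0,\infty)$.

For $a>0$, the function $z\mapsto z+a^2/(2z^{1-2D})$ on $(0,\infty)$ is smallest at
$z_a=((\frac12-D)\,a^2)^{1/(2-2D)}$, where it equals
\[
	F(a):=\frac{1-D}{\frac12-D}\,z_a=(1-D)^\gamma\,\sfC\,a^{\frac1{1-D}}\,.
\]
Choosing $m=\lceil z_a\rceil$ shows that $F(a)\le\sff(a)\le F(a)+1$, which gives \eqref{eq:f}.

\end{document}
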